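\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Strategy-proof Market Segmentation:\\ A Short Geometric Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kuang, Li, Liu, and Yu (2026) determine the welfare outcomes that can arise when consumers move freely among the segments of a price-discriminating monopolist. Profit equals the uniform monopoly profit, no consumer loses, and consumers can recover any share of the deadweight loss. We give a short, self-contained proof. The population is drawn as a union of rectangles, one of height $1/v$ for each valuation $v$, and markets are vertical strips. The profit from a strip is its width, and its optimal prices correspond to the rectangles that span it. Sliding one vertical line across the picture produces every outcome. The incentive argument needs no perturbation estimate and excludes deviating groups of every size.
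\end{abstract}

\section{Introduction}

A seller who quotes different prices to different groups gives buyers a reason to change groups. \citet*{KLLY}, henceforth KLLY, ask what remains of price discrimination when such moves are free. In their game, consumers first sort themselves into markets, and a monopolist then prices each market optimally. A segmentation is strategy-proof if arbitrarily small sets of consumers cannot gain by moving, once the effect of the move on prices is taken into account. Their main theorem says that the seller then earns exactly the uniform monopoly profit, while consumer surplus can be anything between its uniform monopoly level and its efficient level.

Most of the work lies in attaining these outcomes. KLLY repeatedly extract an equal-revenue market from a residual population, and then merge the later markets in a two-parameter family. They verify incentives through an indifference condition, which they show to be sufficient by a perturbation argument. Theirs is the only earlier proof we know.

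Our proof rests on a picture. We place the consumers in the plane so that those willing to pay $v$ lie below height $1/v$. A vertical strip then yields revenue at most its width, whatever the price, and one can see which prices reach this bound. This single observation gives the optimality of our prices, the seller's profit, and the ties that deter entry. For incentives, we look at one deviator: the one who needs the lowest price in order to gain.

Two strands of earlier work lie behind the argument. The first concerns segmentations chosen by a designer. \citet*{BBM} introduced the greedy decomposition into equal-revenue markets that KLLY use. Our heights $1/v$ are their equal-revenue demands, and our picture is another way to describe their decomposition. The second concerns segmentations formed by consumers. \citet{HS} show that the greedy decomposition is stable in a cooperative sense. They and KLLY both use the fact that entrants break a tie between two prices in favor of the higher one, and so do we. From KLLY we also take the idea of pooling the last markets at the monopoly price, and our necessity argument is a shortened form of theirs. Our contribution is the picture and the resulting proof of sufficiency. No result from these papers is assumed.

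Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:disc} compares the two proofs.

\section{Model}\label{sec:model}

The model is that of KLLY. Consumers are the points of $[0,1]$, with Lebesgue measure $\mu$, and all sets and strategies of consumers are measurable. Consumer $\theta$ wants one unit of a good that is costless to produce, and has valuation $V(\theta)\in\{v_1<\dots<v_K\}$. We may suppose that each $v_k$ is positive and is held by a positive measure of consumers.\footnote{Consumers whose valuation is zero, or is held only by a null set, contribute to no revenue or surplus and form at most a null part of any profitable deviation. They can be put in any segment and left out of all measures; we never use that the total mass is one. If nobody else remains, the theorem is trivial.}

\paragraph{Timeline and Strategies.} There are $n\ge K$ segments. Each consumer $\theta$ picks a segment $\sigma(\theta)$, which gives the \emph{markets} $X_i=\sigma^{-1}(i)$, some possibly empty. The producer charges $\phi(X_i)$ in $X_i$, and consumers buy if their valuation is at least the price. The revenue from price $p$ in a market $X$ is
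\[
R_X(p)=p\,\mu\big(X\cap\{V\ge p\}\big),
\]
and $p$ is \emph{optimal} in $X$ if it maximizes $R_X$ over $[0,\infty)$. The rule $\phi$ is \emph{rational} if it selects an optimal price for every set $X$.

Some valuation is always optimal, and in a null market every price is. Moreover:
\begin{quote}
(F)\quad An optimal price of a market of positive measure is the valuation of a positive measure of its members.
\end{quote}
Indeed, a slightly higher price would otherwise sell the same positive quantity.

\paragraph{Payoffs.} A consumer with valuation $v$ who is offered $p$ gets $\max\{v-p,0\}$. Consumer surplus $u$ is the integral of these payoffs, and producer surplus $\pi$ is total revenue. Thus $u+\pi$ is the integral of $V$ over those who buy, which is at most $\overline w=\int V\,d\mu$. Let $v^*$ be the optimal price for the whole population, or the largest such price if there are several. Write $\pi^*$ and $u^*$ for the surpluses when everyone is offered $v^*$.

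\paragraph{Solution Concept.} After a deviation, the rule $\phi$ is applied to the new markets.

\begin{definition}
A set $D$ of positive measure is a \textbf{profitable deviation set} if its members can all switch segments, while everyone else stays, so that each member's payoff strictly rises. The profile $(\phi,\sigma)$ is \textbf{strategy-proof} if $\phi$ is rational and, for some $\varepsilon>0$, no profitable deviation set has measure less than $\varepsilon$.
\end{definition}

Members of $D$ may differ in valuation, origin, and destination.

\section{The Main Result and the Proof}\label{sec:main}

\begin{theorem}[KLLY, Theorem 1]\label{thm:main}
A pair $(\pi,u)$ is the outcome of a strategy-proof profile \textbf{if and only if} $\pi=\pi^*$ and $u^*\le u\le\overline w-\pi^*$. Under every such profile, almost every consumer does at least as well as under the uniform price $v^*$.
\end{theorem}

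Figure~\ref{fig:rect} shows the construction for KLLY's example, in which valuations $1,2,3$ each have mass $1/3$ and $v^*=2$. Each shaded region has area $1/3$ and represents the consumers with one valuation. The dashed line separates two markets. On its left all three prices earn $1/2$, the width of the strip, and the producer charges $1$. On its right the producer charges $2$ and earns $5/6$, again the width. Buyers who crossed to the left would break the tie there and destroy the discount. As the line slides from $0$ to $2/3$, profit stays at $\pi^*=4/3$ and the deadweight loss falls to zero.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[x=7cm,y=4.4cm]
\draw[fill=black!5] (0,0) rectangle (0.6667,1);
\draw[fill=black!17] (0,0) rectangle (1.3333,0.5);
\draw[fill=black!32] (0,0) rectangle (1,0.3333);
\draw[->] (0,0)--(1.45,0) node[right]{position};
\draw[dashed,very thick,red] (0.5,0)--(0.5,1.15);
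\node at (0.25,0.75) {$V=1$};
\node at (0.25,0.4167) {$V=2$};
\node at (0.25,0.1667) {$V=3$};
\node[left] at (0,1) {$1$};
\node[left] at (0,0.5) {$1/2$};
\node[left] at (0,0.3333) {$1/3$};
\node[below] at (0,0) {$0$};
\node[below,red] at (0.48,0) {$\tau=\frac12$};
\node[below] at (0.69,0) {$\ell_1=\frac23$};
\node[below] at (1,0) {$\ell_3=1$};
\node[below] at (1.3333,0) {$\ell_2=\frac43$};
\node[red] at (0.25,1.09) {price $1$};
\node[red] at (0.92,1.09) {price $2$};
\end{tikzpicture}
\caption{The Population as a Union of Rectangles}\label{fig:rect}
\end{figure}

\subsection*{Proof for Necessity}

Take a strategy-proof profile, and let $P$ be the highest price charged in a market of positive measure. By (F), that market contains a positive measure of consumers with valuation $P$. Their payoff is zero.

We claim that $P$ is optimal in every market. If it is not optimal in $X_i$, then $X_i$ has positive measure and its price $p$ satisfies $0<p<P$. Move a set $D$ of the consumers just described into $X_i$. For all small $\mu(D)>0$, price $p$ still earns more than $P$. It also earns more than any price above $P$, because $D$ adds revenue at $p$ and none above $P$. The new price is therefore below $P$, and $D$ is profitable. This contradicts strategy-proofness and proves the claim.

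Since revenue adds across markets, $P$ is optimal for the whole population. Hence $\pi=\pi^*$ and $P\le v^*$. Almost every consumer is thus offered at most $v^*$, which gives the last assertion of the theorem and $u\ge u^*$. Finally, $u\le\overline w-\pi=\overline w-\pi^*$.\qed

\subsection*{Proof for Sufficiency}

\paragraph{The Picture.} For $v=v_K,\dots,v_1$, in that order, draw a rectangle
\[
B_v=(0,\ell_v]\times(0,1/v]
\]
and give valuation $v$ to those of its points not already covered. Choose the width $\ell_v$ so that these points have area $\mu\{V=v\}$. This is possible because $B_v$ is taller than the earlier rectangles, so the new area grows continuously from $0$ to $\infty$ with $\ell_v$.

We treat the points of the rectangles as the consumers, with area as their measure.\footnote{To copy a segmentation to $[0,1]$, split each set $\{V=v\}$ into parts with the corresponding measures. A deviation is copied back in the same way, by matching the mass of each valuation that moves from each segment to each other segment. Revenues, optimal prices, and surpluses depend only on these masses and on the prices charged.} A consumer's \emph{position} is her horizontal coordinate. For $0\le a<b$, the \emph{strip} $(a,b]$ is the market of all consumers with position in $(a,b]$.

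\begin{lemma}\label{lem:strip}
In the strip $(a,b]$, every price $v\in\{v_1,\dots,v_K\}$ earns at most $b-a$, with equality if and only if $\ell_v\ge b$. In particular, $v$ is optimal there whenever $\ell_v\ge b$.
\end{lemma}

\begin{proof}
The buyers at price $v$ are the points of the rectangles $B_{v'}$ with $v'\ge v$. Those in the strip lie in the box $(a,b]\times(0,1/v]$, of area $(b-a)/v$. If $\ell_v\ge b$, then $B_v$ covers the box. Otherwise the buyers miss a region of positive area at its top right corner, since the rectangles with $v'>v$ are lower than the box.
\end{proof}

The whole population is the strip $(0,\max_v\ell_v]$, so the lemma gives
\begin{equation}\label{eq:width}
\pi^*=\max_v\ell_v=\ell_{v^*}.
\end{equation}

\paragraph{The Markets.} Fix $\tau\in[0,\pi^*]$, and offer the consumers at position $x$ the price
\begin{equation}\label{eq:price}
p(x)=\begin{cases}
\min\{v:\ell_v\ge x\}, & 0<x\le\tau,\\
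v^*, & \tau<x\le\pi^*.
\end{cases}
\end{equation}
By \eqref{eq:width}, this left-continuous step function is nondecreasing and satisfies $\ell_{p(x)}\ge x$. Its level sets are at most $K$ strips. Take these as the markets and leave the other segments empty. By Lemma~\ref{lem:strip}, the price $p(b)$ of a market $(a,b]$ is optimal and earns $b-a$. The widths add up to $\pi^*$, so $\pi=\pi^*$. Let $\phi$ be any rational rule that charges these prices in these markets.

A consumer with valuation $v$ and position $x$ has $\ell_v\ge x$, so she buys if $x\le\tau$. If $x>\tau$, she buys exactly when $v\ge v^*$. Therefore
\[
u=\overline w-\pi^*-\int_{\{x>\tau,\ V<v^*\}}V\,d\mu .
\]
This is continuous in $\tau$, equals $u^*$ at $\tau=0$, and equals $\overline w-\pi^*$ at $\tau=\pi^*$. It takes every value in between, so the next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:dev}
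This profile has no profitable deviation set.
\end{lemma}

\begin{proof}
Suppose it has one. Classify the deviators by valuation, origin, and destination, and ignore the null classes, which affect no revenue. A deviator with valuation $v$ and position $x$ gains only if her new price is below her \emph{threshold} $\min\{v,p(x)\}$. Let $r$ be the lowest threshold, so that every deviator's valuation and old price are at least $r$. Pick a deviator with threshold $r$. Let $x$ be her position, $X$ the market she joins, and $X'$ that market after the deviation. Its new price $q$ is below $r$. Also $\ell_r\ge x$, since $r$ is either her valuation or $p(x)$.

By (F), $X'$ contains consumers with valuation $q$. They are not deviators, because $q<r$. So $X$ already contained such a consumer, at some position $y\le\ell_q$. The positions $x$ and $y$ belong to different markets, whereas all positions beyond $\tau$ belong to the same one. Hence $z=\min\{x,y\}$ is at most $\tau$. Since also $z\le\ell_q$, formula \eqref{eq:price} gives
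\[
p(z)\le q<r\le p(x).
\]
Thus $z=y$: the strip $X$ lies to the left of $x$, and its old price is below $r$.

The first fact, with $\ell_r\ge x$ and Lemma~\ref{lem:strip}, makes $r$ optimal in $X$. The second means that nobody leaves $X$. The entrants have measure $m>0$ and are all willing to pay $r$, so
\[
R_{X'}(r)=R_X(r)+rm>R_X(q)+qm=R_{X'}(q).
\]
This contradicts the optimality of $q$ in $X'$.
\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{Comparison with the Greedy Construction}

Cut the picture at every width $\ell_v$. Between consecutive cuts, each rectangle that meets the strip spans it. All remaining valuations therefore earn the same revenue there, and one of them runs out at the right edge. These strips are the greedy markets of \citet{BBM}. When the optimal uniform price is unique, the markets given by \eqref{eq:price} are those of KLLY, with markets of equal price combined.

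The saving comes from placing one valuation at a time, across all markets at once. The greedy procedure builds one market at a time. It needs the formula for an equal-revenue market and a sequence of residual populations. One must then establish that $v^*$ is optimal in each market and find the price of the merged market, for which KLLY appeal to their necessity analysis. Here the only data are the $K$ widths. Lemma~\ref{lem:strip} applies alike to a greedy market, a fraction of one, a merged market, and the whole population, since each is a strip.

\subsection{Group Deviations and Tie-breaking}

KLLY check incentives under the rule that selects the lowest optimal price. They bound the size of the deviation by the smallest revenue gap between optimal and nonoptimal prices, and deduce that no price falls. They then choose the cheapest market with entrants and apply their indifference condition to its lowest-valued entrant. Lemma~\ref{lem:dev} ends with the same revenue comparison, but it needs neither the gap estimate nor a tie-breaking rule, and empty markets require no separate treatment.

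As a result, the lemma covers deviations of any size and any optimal pricing off the equilibrium path. Theorem~\ref{thm:main} thus remains true if profitable deviation sets of every measure are forbidden. KLLY report this extension from an earlier working version of their paper. Here it requires no further argument.

\section{Concluding Remarks}

Beyond the definitions, the proof uses only the area of a rectangle and the intermediate value theorem. It does not need the optimal uniform price to be unique or to exceed $v_1$. It does use finitely many valuations, as does the original theorem, both to draw the rectangles in order and to obtain (F).

\end{document}
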